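\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hPic}{\widehat{\operatorname{Pic}}}
\newcommand{\hdeg}{\widehat{\operatorname{deg}}\,}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}

\begin{document}

\title[Canonical heights by averaging]
{Haar measure and canonical heights\\ on semi-abelian varieties}
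\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arakelov degree, semi-abelian variety, relative height,
Haar measure}
\subjclass{11G50, 14G40, 14K15}

\begin{abstract}
Chambert-Loir proved that the canonical heights on an extension of an
abelian variety by the multiplicative group are Arakelov degrees on an
integral model. We give a short proof of this theorem by averaging the
local terms of a naive height. It needs no Hodge theory, no
endomorphism of the compactification and no limit of metrics. The
convergence of Tate's limit is obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a direct proof of the Arakelov
description, due to Chambert-Loir~\cite{CL99}, of the canonical heights
on an extension $\pi\colon E\to A$ of an abelian variety by~$\gm$ over a
number field~$K$. Such an extension is the complement of the zero
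section in a line bundle~$L$. Its compactification in the manner of
Serre~\cite{Serre} has two boundary divisors, with line bundles $M_0$
and~$M_\infty$. Chambert-Loir extends these bundles over the identity
component of the N\'eron model of~$A$, gives them metrics, and calls
the resulting Arakelov degrees \emph{relative heights}. His main result
\cite[th\'eor\`eme~5.5]{CL99}, which is our Theorem~\ref{theo:main},
holds whatever the reduction of~$A$:

\medskip
{\itshape
The two relative heights of a point $P\in E(\overline K)$ are its
canonical heights for $M_0$ and~$M_\infty$. They are nonnegative, and
their difference is the N\'eron--Tate height of $\pi(P)$ for~$L$.\par}
\medskip

Write $E$ multiplicatively. In suitable projective coordinates, the
naive heights for $M_\infty$ and $M_0$ are the weighted sums, over all
places~$v$, of the positive and negative parts of one function $\ell_v$
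on $E(K_v)$. The proof consists in replacing $\ell_v$ by
\[
 \lambda_v(P)=\int_{A(K_v)}\bigl(\ell_v(PQ)-\ell_v(Q)\bigr)\,dy,
 \qquad \pi(Q)=y .
\]
This changes the sums by a bounded amount. Since Haar measure is
invariant, $\lambda_v$ is a homomorphism, so the new sums are the
canonical heights. Since a compact group has no nonzero continuous
homomorphism to~$\R$, the function $e^{\lambda_v}$ is the norm given by
the metrized model, so the new sums are also the relative heights.

The model is set up in Section~\ref{sec:model}, by the divisor argument
of \cite[proposition~3.2]{CL99}. The average is taken in
Section~\ref{sec:metrics}, and the theorem is proved in
Section~\ref{sec:heights}. Section~\ref{sec:zero} recovers the criterion
of~\cite{CL99} for the existence of points of relative height zero.

The functions $\lambda_v$ are classical. They are a form of N\'eron's
local heights~\cite{Neron}, and they underlie the constructions of the
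height pairing by Zarhin, Bloch and Mazur--Tate \cite{Zarhin,Bloch,MT}.
The expression of the canonical height as a sum of the $|\lambda_v|$ is
due to Bertrand (\cite[Proposition~4]{Bertrand}, as recalled in
\cite[\S2.3]{Harrison}); see also \cite[\S2]{Vojta} and
\cite[\S6]{CL99}. Averaging a cocycle is the usual way to show that a
compact group has no higher real cohomology, and invariant means are
used in the same way to correct almost additive functions~\cite{Sz}.
Our contribution is the shorter argument obtained by averaging the
naive height itself: one formula then constructs the metrics and
compares them with a Weil height, uniformly over~$\overline K$. The last
section lists the steps that this saves, both in~\cite{CL99} and in the
approach through Zhang's adelic metrics~\cite{Zhang}.

\section{Notation and conventions}

The letter $F$ denotes a finite extension of $K$ in~$\overline K$.
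Places of $K$ are written~$v$, and places of $F$ are written~$w$.
Absolute values extend the usual ones of~$\Q$, and
$d_w=[F_w:\Q_w]/[F:\Q]$, so that $\sum_{w\mid v}d_w=d_v$. For $r\in\R$
we put $r^+=\max(r,0)$ and $r^-=\max(-r,0)$.

A hermitian line bundle on $S=\Spec\fo_F$ is determined by its generic
fibre together with a norm at each place; at a finite place, the unit
ball is the given lattice. The classes of such bundles form the group
$\hPic(S)$. The degree is
\[ \hdeg\mathscr N=-\sum_w d_w\log\|\sigma\|_w , \]
for any nonzero vector $\sigma$ of the generic fibre. The height of a
point of $\PP^r(F)$ is $h(z)=\sum_w d_w\log\max_i|z_i|_w$. Thus all
degrees and heights are absolute; normalizing them relative to $K$
would multiply them all by $[K:\Q]$.

On a projective variety, a finite family of sections generating a line
bundle defines a map to projective space, and hence a height. Weil
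heights for arbitrary line bundles are differences of these. They are
well defined up to a bounded function by the following lemma of Weil
(cf.~\cite[\S\S2.2--2.3]{BG}), which is the only estimate we need.

\begin{lemm}\label{lemm:weil}
Let $(a_i)$ and $(b_j)$ be finite families of sections of a line bundle
on a projective $K$-variety~$X$, each of which generates it. There are
constants $c_v\geq0$, zero for almost all~$v$, such that
\[ \left|\log\frac{\max_i|a_i(z)|}{\max_j|b_j(z)|}\right|\leq c_v \]
for every finite extension $k$ of $K_v$ and every $z\in X(k)$.
\end{lemm}

\begin{proof}
The open set $\{b_j\neq0\}$ is the inverse image of an affine chart
under the projective morphism defined by the second family. Its ring
of regular functions is therefore finite over $K[(b_l/b_j)_l]$. Fix an
equation of integral dependence for each $a_i/b_j$. Given~$z$, choose
$j$ with $|b_j(z)|$ maximal. Then $|(b_l/b_j)(z)|\leq1$ for all~$l$, so
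the equations bound $|(a_i/b_j)(z)|$ in terms of $v$ alone. The bound
is~$1$ if $v$ is finite and all their coefficients are $v$-integral.
Now exchange the two families.
\end{proof}

Let $1\to\gm\to E\xrightarrow{\pi}A\to0$ be a commutative extension of
an abelian variety over~$K$, and let $L$ be the line bundle associated
with the $\gm$-torsor~$E$. A point $P$ of $E$ above $x$ is a nonzero
vector of~$L_x$. We write $E$ multiplicatively, with unit $1\in L_0$,
and $A$ additively. The product of $E$ is $\gm$-equivariant in each
variable, so it defines an isomorphism
\[
 \mu\colon p_1^*L\otimes p_2^*L\xrightarrow{\ \sim\ }m^*L,
 \qquad P\otimes Q\mapsto PQ,
\]
where $p_1,p_2,m\colon A\times A\to A$ are the projections and the sum.
This is the isomorphism of the square. In particular, $L$ is
algebraically equivalent to zero.

Let $\overline E=\PP(\sO_A\oplus L^\vee)$ be the bundle of rank one
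quotients, with projection still denoted by~$\pi$. We embed $E$ in
$\overline E$ by sending $P$ to the quotient map
\[ q_P(a,\varphi)=a+\varphi(P). \]
The maps from the two summands to $\sO(1)$ are sections $\sigma_\infty$
and $\sigma_0$ of
\[ M_\infty=\sO(1)\qquad\text{and}\qquad M_0=\sO(1)\otimes\pi^*L . \]
Their divisors $D_\infty$ and $D_0$ are the two components of
$\overline E\setminus E$. When $q_P$ is used to trivialize the fibre of
$\sO(1)$ at~$P$, we have $\sigma_\infty(P)=1$ and
$\sigma_0(P)=1\otimes P$.

Let $h_0,h_\infty,h_L$ be Weil heights for $M_0,M_\infty,L$. The
\emph{canonical heights} on $E(\overline K)$ and the
\emph{N\'eron--Tate height} for $L$ are
\begin{equation}\label{eq:limit}
 \hat h_\bullet(P)=\lim_{n\to\infty}\frac{h_\bullet(P^n)}n
 \quad(\bullet=0,\infty),\qquad
 \hat h_L(x)=\lim_{n\to\infty}\frac{h_L(nx)}n .
\end{equation}
In \cite{CS,CL99}, $n$ runs through the powers of a fixed integer
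$\geq2$. We do not assume convergence: the proof will give it along all
positive integers.

\section{The integral model}\label{sec:model}

Fix $F$ and put $S=\Spec\fo_F$. Let $\sA$ be the identity component of
the N\'eron model of~$A_F$ (see~\cite{BLR}). We use only the following
facts: $\sA$ is a smooth separated group scheme of finite type over~$S$,
its fibres are connected, its generic fibre is~$A_F$, and $\sA(S)$ has
finite index in~$A(F)$.

\begin{prop}\label{prop:model}
The bundle $L_F$ has a unique extension to a line bundle $\sL$ on~$\sA$
such that $1$ is a basis of $\sL$ along the zero section. The map $\mu$
extends to an isomorphism $p_1^*\sL\otimes p_2^*\sL\simeq m^*\sL$.
\end{prop}

\begin{proof}
As $\sA$ is regular, we can extend $L_F$ by taking the closure of a
divisor. Twisting by a divisor from $S$ makes $1$ a basis along the zero
section.

Let $X$ be $\sA$ or $\sA\times_S\sA$. It is regular and its fibres over
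$S$ are integral. Given two line bundles on~$X$, an isomorphism between
their generic fibres has a vertical divisor, which is therefore the
inverse image of a divisor $Z$ on~$S$. If the isomorphism takes a basis
to a basis along the zero section, then $Z=0$, and it extends to an
isomorphism on~$X$. Apply this to the identity of $L_F$ to get
uniqueness, and then to~$\mu$, which takes $1\otimes1$ to~$1$.
\end{proof}

By uniqueness, $\sL$ is the line bundle used in~\cite{CL99}, where it is
attached to the extension of $\sA$ by $\gm$ given by Artin--Mazur
\cite[(5.1), p.~53]{MM}.

\section{Metrics, compactification}\label{sec:metrics}

Choose once and for all a line bundle $B$ on~$A$, finitely many sections
$s_i$ generating~$B$, and finitely many sections $t_j$ generating
$B\otimes L^\vee$, all defined over~$K$. A large power of an ample bundle
will do for~$B$. For $P$ above~$x$, let $t_j(P)\in B_x$ be the value of
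$t_j(x)$ at the vector~$P$. If $k$ is a finite extension of~$K_v$, put
\begin{equation}\label{eq:naive}
 \ell_k(P)=\log\frac{\max_j|t_j(P)|}{\max_i|s_i(x)|}
 \qquad(P\in E(k),\ x=\pi(P)),
\end{equation}
using any basis of~$B_x$. This function is continuous, and
$\ell_k(aP)=\log|a|+\ell_k(P)$ for $a\in k^*$.

The group $A(k)$ is compact; let $dy$ be its Haar measure of mass~$1$.
Since $L$ is locally trivial, a continuous $k^*$-invariant function on
$E(k)$ is the same thing as a continuous function on~$A(k)$.

\begin{prop}\label{prop:average}
The formula
\begin{equation}\label{eq:average}
 \lambda_k(P)=\int_{A(k)}\bigl(\ell_k(PQ)-\ell_k(Q)\bigr)\,dy ,
\end{equation}
in which $Q$ is any point of $E(k)$ above~$y$, defines a continuous
homomorphism $E(k)\to\R$ equal to $\log|\cdot|$ on~$k^*$. Moreover:
\begin{enumerate}
\item[(a)] There are constants $c_v$, independent of~$k$ and zero for
almost all~$v$, such that $|\lambda_k-\ell_k|\leq c_v$.
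\item[(b)] If $U\subset A(k)$ is a compact subgroup, the restriction of
$\lambda_k$ to the subgroup $\pi^{-1}(U)$ of $E(k)$ is the only
continuous homomorphism $\pi^{-1}(U)\to\R$ equal to $\log|\cdot|$
on~$k^*$.
\end{enumerate}
\end{prop}

\begin{proof}
For $P,Q$ above $x,y$, the number
$\delta(x,y)=\ell_k(PQ)-\ell_k(P)-\ell_k(Q)$ depends only on $(x,y)$, and
does so continuously. Hence
\[ \lambda_k(P)=\ell_k(P)+\int_{A(k)}\delta(x,y)\,dy \]
is well defined and continuous. For $P=a\in k^*$, the integrand
in~\eqref{eq:average} is the constant $\log|a|$. Next, integrate the
identity
\[
 \ell_k(PP'Q)-\ell_k(Q)
 =\bigl(\ell_k(PP'Q)-\ell_k(P'Q)\bigr)
 +\bigl(\ell_k(P'Q)-\ell_k(Q)\bigr).
\]
As $dy$ is invariant under translation by $\pi(P')$, we get
$\lambda_k(PP')=\lambda_k(P)+\lambda_k(P')$.

For (a) it is enough to bound~$\delta$. By~\eqref{eq:naive},
\[
 \delta(x,y)=\log
 \frac{\max_{j,i,i'}|t_j(PQ)\,s_i(x)\,s_{i'}(y)|}
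      {\max_{i,j,j'}|s_i(x+y)\,t_j(P)\,t_{j'}(Q)|}.
\]
The families $(m^*t_j\cdot p_1^*s_i\cdot p_2^*s_{i'})$ and
$(m^*s_i\cdot p_1^*t_j\cdot p_2^*t_{j'})$ generate two line bundles on
$A\times A$ which $\mu$ identifies. Lemma~\ref{lemm:weil} thus gives
$|\delta|\leq c_v$.

In (b), the difference of two such homomorphisms descends to a
continuous homomorphism $U\to\R$. Its image is a bounded subgroup
of~$\R$, hence zero.
\end{proof}

When $k=F_w$, we write $\ell_w$ and $\lambda_w$.

\begin{coro}\label{coro:norms}
\leavevmode
\begin{enumerate}
\item[(a)] For every $K_v$-embedding $k\hookrightarrow k'$ of finite
extensions, $\lambda_{k'}$ restricts to $\lambda_k$ on $E(k)$.
\item[(b)] For $k=\CC$, the formula $\|P\|=e^{\lambda_k(P)}$ defines the
unique continuous hermitian metric on $L$ for which $\mu$ is an isometry.
\item[(c)] If $w$ is finite and $P\in E(F_w)$ lies above
$x\in\sA(\fo_w)$, the norm of $P$ for the lattice $x^*\sL$
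is~$e^{\lambda_w(P)}$.
\end{enumerate}
\end{coro}

\begin{proof}
These are instances of Proposition~\ref{prop:average}(b). For the first
two, take $U=A(k)$. For the third, take $U=\sA(\fo_w)$, which is compact
because $\sA$ is of finite type. The lattice norm is continuous on
$\pi^{-1}(U)$, as one sees in a local basis of~$\sL$. By
Proposition~\ref{prop:model}, it is multiplicative and equal to
$|\cdot|$ on~$F_w^*$.
\end{proof}

Give $\sL$ the metric of (b) at each complex embedding of~$F$. By (a),
these metrics are compatible with complex conjugation. On
$\overline\sE=\PP(\sO_\sA\oplus\sL^\vee)$, put
\[ \sM_\infty=\sO(1),\qquad \sM_0=\sO(1)\otimes\pi^*\sL . \]
Give $\sM_\infty$ the quotient of the norm $|a|+\|\varphi\|$ on
$\sO\oplus\sL^\vee$, and give $\sM_0$ the tensor product metric. These
are the metrized bundles of \cite[\S4]{CL99}.

If $P\in E(F)$ lies above a point of $\sA(S)$, it extends to a section
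$\eps_P\colon S\to\overline\sE$, because $\overline\sE$ is proper
over~$\sA$.

\begin{lemm}[cf.\ {\cite[lemme~4.4]{CL99}}]\label{lemm:sections}
For such a point $P$ and every place~$w$ of~$F$, the norms on
$\eps_P^*\sM_\infty$ and $\eps_P^*\sM_0$ satisfy
\[
 -\log\|\sigma_\infty(P)\|_w=\lambda_w(P)^+,\qquad
 -\log\|\sigma_0(P)\|_w=\lambda_w(P)^- .
\]
\end{lemm}

\begin{proof}
The unit ball of $\eps_P^*\sO(1)$ is the image under $q_P$ of the set
$|a|+\|\varphi\|\leq1$ if $w$ is archimedean, and of the set
$\max(|a|,\|\varphi\|)\leq1$ if $w$ is finite. In both cases this image
is the disc of radius $\max(1,\|P\|_w)$, and
$\|P\|_w=e^{\lambda_w(P)}$ by Corollary~\ref{coro:norms}. This gives the
formula for $\sigma_\infty(P)=1$. The one for $\sigma_0(P)=1\otimes P$
follows from $r^+-r=r^-$.
\end{proof}

\section{The relative heights}\label{sec:heights}

\begin{defi}[{\cite[\S5]{CL99}}]
Let $P\in E(F)$, and let $N\geq1$ be any integer such that
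$N\pi(P)\in\sA(S)$. For $\bullet=0,\infty$, put
\[
 H_\bullet(P)=(\eps_{P^N}^*\sM_\bullet)\otimes\tfrac1N
 \in\hPic(S)\otimes\Q .
\]
The numbers $\hdeg H_0(P)$ and $\hdeg H_\infty(P)$ are the
\emph{relative heights} of~$P$.
\end{defi}

\begin{prop}\label{prop:local}
The classes $H_\bullet(P)$ do not depend on~$N$, and their formation
commutes with extension of~$F$. The relative heights are thus functions
on $E(\overline K)$. For $P\in E(F)$, they are the finite sums
\begin{equation}\label{eq:local}
 \hdeg H_\infty(P)=\sum_w d_w\,\lambda_w(P)^+,\qquad
 \hdeg H_0(P)=\sum_w d_w\,\lambda_w(P)^- .
\end{equation}
\end{prop}

\begin{proof}
We have $\lambda_w(P^N)=N\lambda_w(P)$. By Lemma~\ref{lemm:sections},
$\eps_{P^N}^*\sM_\bullet$ is therefore the line $F$ with the norms
$\|1\|_w=\exp(-N\lambda_w(P)^\pm)$, the sign being $+$ for
$\bullet=\infty$ and $-$ for $\bullet=0$. This gives \eqref{eq:local} and
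the independence of~$N$. Compatibility with extension of $F$ follows
from Corollary~\ref{coro:norms}(a).
\end{proof}

\begin{theo}[Chambert-Loir]\label{theo:main}
The limits \eqref{eq:limit} exist, and on $E(\overline K)$ we have
\begin{gather*}
 \hdeg H_0=\hat h_0\geq0,\qquad \hdeg H_\infty=\hat h_\infty\geq0,\\
 \hdeg H_0-\hdeg H_\infty=\hat h_L\circ\pi .
\end{gather*}
Moreover, $\hdeg H_\bullet-h_\bullet$ is bounded on all of
$E(\overline K)$.
\end{theo}

\begin{proof}
Nonnegativity is clear from~\eqref{eq:local}. The other assertions do
not depend on the choice of Weil heights, so we use the sections $s_i$
and~$t_j$. The sections $s_i\sigma_\infty$ and $t_j\sigma_0$ together
generate $\pi^*B\otimes M_\infty$ on~$\overline E$. At a point
$P\in E(F)$ above~$x$, their values are $s_i(x)$ and $t_j(P)$. We may
therefore take
\begin{align*}
 h_\infty(P)&=h\bigl(s(x):t(P)\bigr)-h\bigl(s(x)\bigr)
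      =\sum_w d_w\,\ell_w(P)^+,\\
 h_L(x)&=h\bigl(s(x)\bigr)-h\bigl(t(P)\bigr)
      =-\sum_w d_w\,\ell_w(P),\\
 h_0(P)&=h_\infty(P)+h_L(x)=\sum_w d_w\,\ell_w(P)^- .
\end{align*}
Let $f(r)$ be one of $r^+$, $-r$, $r^-$. This function is $1$-Lipschitz,
and $f(nr)=nf(r)$ for $n\geq1$. Proposition~\ref{prop:average} gives
$|\ell_w(P^n)-n\lambda_w(P)|\leq c_v$ for $w\mid v$. Hence, with
$C=\sum_v d_vc_v$,
\[
 \Bigl|\frac1n\sum_w d_w\,f\bigl(\ell_w(P^n)\bigr)
 -\sum_w d_w\,f\bigl(\lambda_w(P)\bigr)\Bigr|\leq\frac Cn .
\]
According to the choice of~$f$, the first sum is $h_\infty(P^n)$,
$h_L(nx)$ or $h_0(P^n)$. By~\eqref{eq:local}, the second is respectively
$\hdeg H_\infty(P)$, $\hdeg H_0(P)-\hdeg H_\infty(P)$ or $\hdeg H_0(P)$.
Letting $n\to\infty$ gives the three equalities. Taking $n=1$ gives the
last assertion, since $C$ depends on neither $P$ nor~$F$.
\end{proof}

\begin{coro}[cf.\ {\cite[corollaire~5.6]{CL99}}]
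Let $\Theta$ be a symmetric ample line bundle on~$A$, with N\'eron--Tate
height $\hat h_\Theta$. The function
$\hat h_\Theta\circ\pi+\hdeg H_0+\hdeg H_\infty$ on $E(\overline K)$ is a
nonnegative Weil height for $\pi^*\Theta\otimes M_0\otimes M_\infty$. It
vanishes exactly at the torsion points.
\end{coro}

\begin{proof}
The first assertion follows from the theorem. By~\eqref{eq:local}, the
function vanishes at $P\in E(F)$ if and only if $\pi(P)$ is torsion and
all the $\lambda_w(P)$ are zero. Torsion points satisfy these conditions.
Conversely, the conditions imply that a power of $P$ is an element of
$F^*$ with absolute value $1$ at every place. By Kronecker's theorem,
that element is a root of unity.
\end{proof}

\begin{rema}
The equalities of the theorem also hold on the boundary, once $P^n$ is
given a meaning there. In local trivializations of~$L$, the $n$-th power
map reads $(x,z)\mapsto(nx,u(x)z^n)$ with $u$ invertible. It thus extends
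to~$\overline E$, and acts as multiplication by $n$ on $D_0\simeq A$ and
$D_\infty\simeq A$. On the corresponding sections of $\overline\sE$, the
pair $(\sM_0,\sM_\infty)$ restricts isometrically to $(\sL,\sO)$ and to
$(\sO,\sL^\vee)$. The equalities therefore reduce to
$N^{-1}\hdeg(Nx)^*\sL=\hat h_L(x)$, which is the difference formula of
the theorem at any point of $E(F)$ above~$x$. Nonnegativity, on the other
hand, is asserted only on~$E$.
\end{rema}

\section{Points of relative height zero}\label{sec:zero}

By~\eqref{eq:local}, the points of $E(F)$ at which both relative heights
vanish form the subgroup $\bigcap_w\ker\lambda_w$. Above an integral
point, this has the following meaning.

\begin{prop}[cf.\ {\cite[proposition~6.1]{CL99}}]
Let $x\in\sA(S)$. The points of $E(F)$ above $x$ whose two relative
heights vanish are the bases of $x^*\sL$ of norm~$1$ at all archimedean
places. In particular, there is such a point if and only if $x^*\sL$ is
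trivial in $\hPic(S)$.
\end{prop}

\begin{proof}
By Corollary~\ref{coro:norms}, $\lambda_w(P)=0$ means that the vector $P$
has norm~$1$ in $x^*\sL$ at~$w$. This holds at all finite places exactly
when $P$ is a basis of that module.
\end{proof}

\section{Averages \emph{vs.} adelic limits}

Proposition~\ref{prop:average} shows that $\lambda_k(P)$ is the limit of
$\ell_k(P^n)/n$, uniformly in $P$ and~$k$. The norms $e^{\lambda_k}$ thus
make up the canonical adelic metric of the rigidified bundle~$L$, in the
sense of~\cite{Zhang}. All the constructions lead to the same objects,
and they differ in what has to be proved along the way.

The proof in~\cite{CL99} obtains the archimedean metric from Hodge theory
and the $\partial\overline\partial$-lemma. It then extends the power maps
$[n]$ to $\overline\sE$, establishes isometries
$[n]^*\sM_\bullet\simeq\sM_\bullet^{\otimes n}$, and compares N\'eron
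models under base change. Finally, it compares $\overline\sE$ with a
projective model over each number field, and removes the error by Tate's
argument. None of these steps occurs in the proof of
Theorem~\ref{theo:main} above.

The adelic approach is sketched in \cite[\S7]{CL99} and developed in
\cite{CL00,Kuehne,Hultberg}. It constructs the metrics by iteration at
each place \cite[Theorem~2.2]{Zhang}. That $\mu$ is an isometry is a
further lemma \cite[\S2]{CL00}, and the heights are recognized as
canonical through the action of $[n]$ on the metrized compactification.
In Bertrand's description, as presented in \cite[\S2.3]{Harrison}, the
canonical height is constructed first. The $\lambda_v$ come separately,
from the injectivity of $\R$ among locally compact abelian groups, and
the two must then be compared. To reach the theorem as stated, either
route must still identify its norms with those of the N\'eron model, as
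we did in Proposition~\ref{prop:model} and
Corollary~\ref{coro:norms}(c).

Beyond that identification and the evaluation of a quotient norm, our
proof uses the lemma that makes Weil heights well defined, and the
integral~\eqref{eq:average}. The integral supplies at once the existence
of the metric, its multiplicativity, and its distance from the naive
one.

\begin{thebibliography}{99}

\bibitem{Bertrand}
D.~Bertrand, \emph{Minimal heights and polarizations on group varieties},
Duke Math. J. \textbf{80} (1995), 223--250.

\bibitem{Bloch}
S.~Bloch, \emph{A note on height pairings, Tamagawa numbers, and the Birch
and Swinnerton-Dyer conjecture}, Invent. Math. \textbf{58} (1980), 65--76.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
Cambridge University Press, 2006.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

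\bibitem{CS}
G.~Call and J.~Silverman, \emph{Canonical heights on varieties with
morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{CL99}
A.~Chambert-Loir, \emph{G\'eom\'etrie d'Arakelov et hauteurs canoniques sur
des vari\'et\'es semi-ab\'eliennes}, Math. Ann. \textbf{314} (1999),
381--401. Numbering as in arXiv:math/9805111.

\bibitem{CL00}
A.~Chambert-Loir, \emph{Points de petite hauteur sur les vari\'et\'es
semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000),
789--821. Numbering as in arXiv:math/9907049.

\bibitem{Harrison}
J.~Harrison, \emph{On effectivity in the semi-abelian Mordell--Lang
conjecture}, arXiv:2612.27393.

\bibitem{Hultberg}
N.~Hultberg, \emph{Arakelov geometry of toric bundles: Okounkov bodies and
BKK}, arXiv:2412.04169.

\bibitem{Kuehne}
L.~K\"uhne, \emph{Points of small height on semiabelian varieties},
arXiv:1808.00855.

\bibitem{MM}
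B.~Mazur and W.~Messing, \emph{Universal extensions and one dimensional
crystalline cohomology}, Lecture Notes in Math. \textbf{370}, Springer,
1974.

\bibitem{MT}
B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions},
in Arithmetic and geometry, vol.~I, Progr. Math. \textbf{35},
Birkh\"auser, 1983, 195--237.

\bibitem{Neron}
A.~N\'eron, \emph{Quasi-fonctions et hauteurs sur les vari\'et\'es
ab\'eliennes}, Ann. of Math. \textbf{82} (1965), 249--331.

\bibitem{Serre}
J.-P.~Serre, \emph{Quelques propri\'et\'es des groupes alg\'ebriques
commutatifs}, appendix to M.~Waldschmidt, Nombres transcendants et groupes
alg\'ebriques, Ast\'erisque \textbf{69--70} (1979).

\bibitem{Sz}
L.~Sz\'ekelyhidi, \emph{Note on Hyers's theorem}, C. R. Math. Rep. Acad.
Sci. Canada \textbf{8} (1986), 127--129.

\bibitem{Vojta}
P.~Vojta, \emph{Integral points on subvarieties of semiabelian
varieties,~I}, Invent. Math. \textbf{126} (1996), 133--181.

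\bibitem{Zarhin}
Yu.~G.~Zarhin, \emph{N\'eron pairing and quasicharacters}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{36} (1972), 497--509.

\bibitem{Zhang}
S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom.
\textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
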